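\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hit}{hit}

\begin{document}

\title{Limits of Planar Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sequence of finite reversible Markov chains on planar graphs, or on graphs excluding a fixed minor, has a subsequence whose transition densities converge at all times. The rates and stationary measures are arbitrary, and the bound on the heat trace required by the Aldous--Towsner compactification is not assumed. The limit loses exactly the mass which stays trapped in sets of vanishing measure. Behind this is a two-sided estimate, valid at every time scale, for the size of the heat kernel at a typical transition. It also gives a comparison principle for heat kernels, and shows that a symmetric diffusion in the plane with discrete spectrum has a transition density. The limit theorem fails on every class of graphs which excludes no minor.
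\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk on a very large planar network about which we know nothing else: the conductances, the degrees and the holding times may all vary over many orders of magnitude. There is no obvious reason for its transition probabilities to look like those of a process on a continuous space. In this paper we show that they do. Every sequence of such walks has a subsequence whose transition densities converge to a measurable kernel, and we determine how much probability that kernel retains.

For general reversible chains, a compactness theorem was conjectured by Aldous \cite{Aldous} and proved by Towsner \cite{Towsner}; the topology of the limit was studied by Zhang \cite{Zhang}. That theorem assumes that, at each positive time, the trace of the transition matrix is bounded along the sequence. Without some assumption two things can go wrong. The densities can become singular although the chain escapes from every small set, as on an expander. They can also stay bounded while oscillating like the adjacency matrix of a random graph. We prove that neither can happen on a graph with an excluded minor. The reason is that, on such a graph, a walk which is not trapped must meet independent copies of itself, and these meetings force the density to be regular.

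Section 2 sets up notation and states the results. Section 3 contains the only argument which uses the excluded minor. In Section 4 we estimate the density, and in Section 5 we construct the limit. Section 6 treats diffusions, and Section 7 shows that the hypothesis on the graphs cannot be weakened.

Convergence of heat kernels is usually obtained from a Harnack inequality or from resistance estimates \cite{CH,CHK}. Heat kernel bounds on planar graphs have been proved under hypotheses on degrees or volume growth \cite{LeeConformal,Murugan}. We make no such hypotheses; in exchange, our estimates hold at most pairs of points rather than at every pair. The role of planarity is closer to its role in the work of Benjamini and Schramm on local limits \cite{BS01} and harmonic functions \cite{BS96}, and especially in the theorem of Benjamini, Curien and Georgakopoulos \cite{BCG} that the Liouville and intersection properties agree on planar graphs. Our combinatorial input is a version of the separator theorem for intersection graphs of connected sets, due to Lee \cite{Lee} after work of Fox and Pach \cite{FP} and Matou\v{s}ek \cite{Matousek}. We include a direct proof of the version we use.

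In the language of graph limits, the conclusion is that the heat kernels of planar chains are ``random-free'' (compare \cite{LS10}). In \cite{Towsner} this comes from the spectrum. Here it comes from the graph, and it persists when the limiting spectrum is not discrete.

\section{Chains, Cells and Limits}

\subsection{Finite Chains}

By a \emph{chain} we mean a continuous time Markov chain on a finite set $\Omega$, with rate matrix $Q$, which is reversible with respect to a strictly positive probability measure $\pi$. We write $P_t=e^{tQ}$ and
\[p_t(x,y)=\frac{P_t(x,y)}{\pi(y)}.\]
Under $\PP$ the trajectory $X$ is stationary, and under $\PP_x$ it starts at $x$. The set of states visited during $[s,t]$ is $X[s,t]$. Integrals and norms are taken with respect to $\pi$ or $\pi\times\pi$ unless we say otherwise.

The Dirichlet form is $\mathcal E(f)=-\langle f,Qf\rangle$. The eigenvalues of $-Q$ are $0=\gamma_0\le\gamma_1\le\cdots$, with $\gamma_j=\infty$ for $j\ge|\Omega|$. The spectral theorem gives
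\begin{equation}\label{eq:analytic}
\|QP_t\|_{2\to2}\le t^{-1},\qquad \|Q^2P_t\|_{2\to2}\le t^{-2}.
\end{equation}

\begin{definition}
A graph has a \emph{$K_h$ minor} if it contains $h$ disjoint connected sets of vertices, every two of which are joined by an edge. A chain is \emph{$K_h$-minor-free} if its transition graph, in which $x$ and $y$ are adjacent when $Q(x,y)>0$, has no $K_h$ minor.
\end{definition}

Throughout, $h\ge3$. Planar graphs have no $K_5$ minor, and the graphs on any fixed surface exclude some $K_h$.

\subsection{Cells}

We need to measure how well a chain can be trapped in small sets.

\begin{definition}
A \emph{family of $s$-cells} is a collection of disjoint sets $V_i\subseteq\Omega$ with $\pi(V_i)\le s$. The cells need not cover $\Omega$. We put
\[D(t,s)=\max\sum_i\PP(X_0\in V_i,\ X_t\in V_i),\]
the maximum being over all families of $s$-cells.
\end{definition}

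The set $\bigcup_iV_i\times V_i$ has measure at most $s$. For a fixed family, the sum equals $\sum_i\langle\one_{V_i},P_t\one_{V_i}\rangle$, which is convex and nonincreasing in $t$. Hence so is $D(\cdot,s)$.

If $f_0,f_1,\ldots$ are orthonormal eigenfunctions, then $\langle\one_{V_i},f_l\rangle^2\le s\int_{V_i}f_l^2$. Using this for $l<j$ and summing over $i$ gives
\begin{equation}\label{eq:spectral}
D(t,s)\le e^{-t\gamma_j}+js.
\end{equation}

\subsection{Limit Objects}

For kernels we write $(f*g)(x,y)=\int f(x,z)g(z,y)\,dz$.

\begin{definition}
A \emph{sub-Markov density} is a family of measurable functions $q_t:[0,1]^2\to[0,\infty)$, $t>0$, such that, up to null sets:
\begin{itemize}
\item (Symmetry) $q_t(x,y)=q_t(y,x)$,
\item (Substochasticity) $\int q_t(x,y)\,dy\le1$,
\item (Chapman--Kolmogorov inequality) $q_{s+t}\ge q_s*q_t$,
\item (Continuity) $t\mapsto q_t$ is continuous in $L^1$.
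\end{itemize}
It is \emph{conservative} if $\iint q_t=1$ for every $t$.
\end{definition}

In the conservative case almost every row integrates to $1$, so the Chapman--Kolmogorov inequality is an equality. Then $q$ is the transition density of a reversible Markov process.

\begin{definition}
A sequence of chains \emph{converges} to $q$ if there are maps $\phi_n:[0,1]\to\Omega_n$, carrying Lebesgue measure to $\pi_n$, such that for every $t>0$,
\[p^{(n)}_t(\phi_n(x),\phi_n(y))\to q_t(x,y)\quad\text{in measure on }[0,1]^2.\]
\end{definition}

This implies convergence of the finite dimensional distributions of the arrays $(p_t^{(n)}(\xi_i,\xi_j))_{i\ne j}$, where the $\xi_i$ are independent samples from $\pi_n$. These are the density arrays of \cite{Towsner} without their diagonals, which may diverge in our setting.

Mass can be lost even on a tree. Take a star whose center has measure $1/2$ and whose $n$ leaves have equal measure and jump to the center at rate $1$. The density between distinct leaves tends to $(1-e^{-t})^2$. With probability $e^{-t}/2$ the chain starts at a leaf and has not moved by time $t$, and the limit does not see this event. We will show that trapping of this kind is the only way to lose mass.

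\subsection{Statement of Main Results}

\begin{theorem}\label{thm:limit}
Fix $h$. Every sequence of $K_h$-minor-free chains has a subsequence which converges to a sub-Markov density $q$. Along this subsequence, for every $t>0$,
\begin{equation}\label{eq:mass}
1-\iint q_t=\lim_{s\downarrow0}\limsup_{n\to\infty}D_n(t,s).
\end{equation}
If the right side vanishes for all $t$, then $q$ is conservative and the densities converge in $L^1$. This holds whenever $\lim_{j\to\infty}\liminf_{n\to\infty}\gamma_j^{(n)}=\infty$.
\end{theorem}

Since $(j+1)e^{-\gamma_j}\le\operatorname{tr}P_1$, the last condition follows from the normalization $\operatorname{tr}P_1=2$ of \cite{Aldous,Towsner}. So for minor-free chains that normalization alone produces a conservative limit.

The quantitative statement behind \eqref{eq:mass} holds at all scales at once, with constants which do not depend on the chain.

\begin{theorem}\label{thm:density}
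There is an absolute constant $C$ with the following property. Let $0<\epsilon\le1/2$ and $K=(h/\epsilon)^C$. For every $K_h$-minor-free chain and all $t,k>0$,
\[D(t,\epsilon/k)-\epsilon\ \le\ \PP\big(p_t(X_0,X_t)>k\big)\ \le\ D(t,K/k)+\epsilon.\]
\end{theorem}

Thus, up to constants, the density at a typical transition is the reciprocal of the measure of the cells in which the chain can be trapped. Together with \eqref{eq:spectral}, this gives
\[\PP\big(p_t(X_0,X_t)>Kj/\epsilon\big)\le e^{-t\gamma_j}+2\epsilon\qquad(j\ge1).\]
That is, the density is typically at most a constant times the number of eigenvalues of order at most $1/t$, however large the rest of the trace may be.

The typical behavior of a heat kernel is in general sensitive to bounded changes of the conductances \cite{Lyons,DP}. With an excluded minor it obeys a comparison principle.

\begin{theorem}\label{thm:comparison}
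Let $X$ be a $K_h$-minor-free chain, and let $X'$ be any chain on the same $(\Omega,\pi)$ with $\mathcal E'\le\Lambda\mathcal E$. With $\epsilon$ and $K$ as above, for all $t,k>0$ and $0<u\le\epsilon^3t/\Lambda$,
\[\PP\big(p'_u(X'_0,X'_u)>\epsilon^2k/K\big)\ge\PP\big(p_t(X_0,X_t)>k\big)-5\epsilon.\]
\end{theorem}

The method also applies directly in the continuum. By a \emph{symmetric diffusion in the plane} we mean a conservative Hunt process with continuous paths on a locally compact set $E\subseteq\mathbb R^2$, associated with a regular symmetric Dirichlet form on $L^2(E,\pi)$, where $\pi$ is a probability measure. The set $E$ may be a fractal, and no ellipticity is assumed. We define $D(t,s)$ as before, as a supremum over finite families of Borel cells.

\begin{theorem}\label{thm:diffusion}
For a symmetric diffusion in the plane, the part of the law of $(X_0,X_t)$ which is singular with respect to $\pi\times\pi$ has mass $\lim_{s\downarrow0}D(t,s)$. In particular, if the generator has compact resolvent, then for each $t>0$ the measure $P_t(x,\cdot)$ has a density with respect to $\pi$ for almost every $x$.
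\end{theorem}

\section{Routes}\label{sec:routes}

In this section $G$ is a finite graph. We show that if a weighted family of connected sets has few intersections, then most of its members have their ends in a common small cell. This can be derived from the separator theorem of \cite{Lee}. The proof below instead uses an auxiliary random walk.

We need Cheeger's inequality \cite{LawlerSokal}: if a Markov matrix $S$ is reversible for a probability measure $m$, and
\[\sum_{x\in A,\,y\notin A}m(x)S(x,y)\ge\varphi\, m(A)\quad\text{whenever }m(A)\le1/2,\]
then $I-S$ has spectral gap at least $\varphi^2/2$.

\begin{definition}
A \emph{route} is a triple $\omega=(x,R,y)$, where $R$ is a connected set of vertices containing the \emph{ends} $x$ and $y$. It \emph{starts} at $x$. Two routes \emph{meet} if their vertex sets intersect.

A finite measure $\nu$ on routes is \emph{$\delta$-sparse} if it is invariant under exchanging the ends, and each route in its support meets routes of total mass at most $\delta$.
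\end{definition}

The first lemma is a form of the flow crossing argument of Biswal, Lee and Rao \cite{BLR}.

\begin{lemma}\label{lem:minor}
Let $\theta=h^{-4}/3$ and let $(x,R,y)$ be a random route. Suppose that the law of $(x,y)$ is within $\theta$ in total variation of $m\times m$, for some probability measure $m$, and that two independent copies of the route meet with probability at most $\theta$. Then $G$ has a $K_h$ minor.
\end{lemma}

\begin{proof}
Let $H$ be $K_h$ with each edge replaced by a path of three edges. It has $e\le3h^2/2$ edges. Place the vertices of $H$ in $G$ independently according to $m$. For each edge of $H$, with ends placed at $v$ and $w$, declare success with probability
\[\min\Big(1,\frac{\PP(x=v,y=w)}{m(v)m(w)}\Big).\]
On success, sample the route conditioned on having ends $v,w$. Use independent randomness for different edges.

Each edge fails with probability at most $\theta$. Two edges with no common endpoint have independent outcomes, and on success their laws are dominated by that of the given route. So their routes meet with probability at most $\theta$. Since $e\theta+\binom e2\theta<1$, there is an outcome in which all edges succeed and edges with no common endpoint have disjoint routes.

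For $1\le i\le h$, let $B_i$ be the union of the routes of the edges at the $i$-th original vertex. These sets are connected and disjoint. The route of the middle edge between $i$ and $j$ meets $B_i$ and $B_j$, and avoids the other $B_l$ and the other middle routes. Choose in it a shortest path from $B_i$ to $B_j$. Adding the interior of each such path to $B_{\min(i,j)}$ gives a $K_h$ minor.
\end{proof}

\begin{lemma}\label{lem:halve}
There is an absolute constant $C_0$ such that the following holds. Let $G$ have no $K_h$ minor, and let $\nu$ be a $\delta$-sparse probability measure with $\delta\le h^{-C_0}$. Then there is a partition of the vertices such that:
\begin{itemize}
\item the routes starting in any one part have mass at most $1/2$,
\item the routes with ends in different parts have mass at most $3\delta^{1/48}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(x)$ be the mass of the routes starting at $x$. These routes all meet, so $m(x)\le\delta$. Put $\varphi=\delta^{1/48}$.

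We maintain a set $W$ of vertices, a collection of \emph{live} routes, and a number $d\le\delta$. The live routes have both ends in $W$, and the restriction of $\nu$ to them is $d$-sparse. Initially $W$ is the support of $m$, the live routes are the support of $\nu$, and $d=\delta$. While $m(W)>1/2$, we do one of the following.
\begin{enumerate}
\item[(a)] Suppose some nonempty $A\subset W$ has $m(A)\le m(W)/2$, and the live routes from $A$ to $W\setminus A$ have mass less than $\varphi\, m(A)$. Make $A$ a part and remove it from $W$. Routes with an end in $A$ are no longer live.
\item[(b)] Otherwise, discard every live route which meets live routes of total mass greater than $d^{9/8}$, and replace $d$ by $d^{9/8}$.
\end{enumerate}
Whenever (b) is applied, $W$ has at least two points and (a) fails, so there is a live route. Hence $d$ is at least the smallest atom of $\nu$. The procedure therefore stops. The final $W$ and the vertices of zero mass form the last part.

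Let $\rho$ be the $\nu\times\nu$ mass of the ordered pairs of live routes which meet, so that $\rho\le d$. We claim that just before each application of (b),
\begin{equation}\label{eq:claim}
\rho\le d^{5/4}.
\end{equation}
Given this, (b) discards mass at most $d^{1/8}$. A route with ends in different parts was either discarded in (b) or was live when its ends were separated in (a). These routes have mass at most
\[\sum_{j\ge0}\delta^{(9/8)^j/8}+2\varphi\le3\varphi\]
when $C_0$ is large, which proves the lemma.

Suppose that \eqref{eq:claim} fails. Define a continuous time chain $Y$ on $W$ with two kinds of moves from a vertex $x$:
\begin{itemize}
\item (Steps) For each live $\omega$ starting at $x$, go to its other end at rate $\nu(\omega)/m(x)$.
\item (Switches) For each live $\omega$ starting at $x$ and each live $\omega'$ meeting it, go to the start of $\omega'$ at rate $\nu(\omega)\nu(\omega')/(d\,m(x))$.
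\end{itemize}
A move counts even if it returns to $x$. Each kind has total rate at most $1$ and is reversible for $\bar m=m/m(W)$. For the rest of this proof, norms refer to $\bar m$ and $Y$ is stationary.

Since (a) fails, the steps alone have spectral gap at least
\[g=\varphi^2/2\ge d^{1/24}/2,\]
and hence so does $Y$. Let $v(x)\le1$ be the total rate of switches at $x$. Its mean is $\kappa=\rho/(d\,m(W))\ge d^{1/4}$.

We first show that a switch occurs quickly. Write a function as $f=c+u$, with $c$ constant and $u$ of mean zero. From $c^2\le2f^2+2u^2$ we get $\kappa c^2\le2\langle v,f^2\rangle+2\|u\|_2^2$. Therefore
\[\|f\|_2^2\le\frac3\kappa\big(\langle v,f^2\rangle+\|u\|_2^2\big)\le\frac3{g\kappa}\big(\langle v,f^2\rangle+\mathcal E_{\rm steps}(f)\big).\]
The last bracket is the Dirichlet form of $Y$ killed at the time $\tau$ of its first switch. With $L=d^{-1/3}$ it follows that
\[\PP(\tau>L)\le e^{-g\kappa L/3}\le\exp(-d^{-1/24}/6).\]

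Next, the rate of switches from any $x$ to $y$ is at most $\bar m(y)/d$. So we can write
\[\PP_x(\tau\in ds,\ Y_\tau=y)=f_{x,s}(y)\,\bar m(y)\,ds,\qquad0\le f_{x,s}\le1/d.\]
After a further time of at least $L$, the function $f_{x,s}$ has evolved to within $e^{-gL}/d$ of its mean in $L^2$. Integrating over $s\le L$, the total variation distance between the law of $(Y_0,Y_{2L})$ and $\bar m\times\bar m$ is at most
\begin{equation}\label{eq:err1}
\PP(\tau>L)+Ld^{-1}e^{-gL}.
\end{equation}

Finally, let $R$ consist of $Y_0$ and the vertices of all routes used by time $2L$, where a switch uses both of its routes. Then $(Y_0,R,Y_{2L})$ is a route. A live $\omega$ can be used in three roles, in each at average rate at most $\nu(\omega)/m(W)$. So it is used with probability at most $12L\nu(\omega)$. If $\tau\le L$, then $Y_0$ belongs to a used route. Two independent copies of $R$ therefore meet with probability at most
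\begin{equation}\label{eq:err2}
2\PP(\tau>L)+144L^2\rho\le2\PP(\tau>L)+144d^{1/3}.
\end{equation}

Both \eqref{eq:err1} and \eqref{eq:err2} are at most an absolute constant times $d^{1/3}$, hence at most $h^{-4}/3$ when $C_0$ is large. Lemma \ref{lem:minor} now gives a $K_h$ minor, a contradiction.
\end{proof}

Iterating gives cells whose size is linear in $\delta$.

\begin{lemma}\label{lem:cells}
There is an absolute constant $C_1$ such that the following holds. Let $G$ have no $K_h$ minor. Let $\pi$ be a measure on its vertices and $\nu$ a $\delta$-sparse measure, both of mass at most $1$. For $0<\epsilon\le1/2$, put $s=(h/\epsilon)^{C_1}\delta$. Then there is a family of $s$-cells such that the routes which do not have both ends in one cell have mass at most $\epsilon$.
\end{lemma}

\begin{proof}
Put $b=\epsilon s/2$, and take $C_1$ large enough that $\delta/b\le h^{-C_0}$. The \emph{weight} of a set of vertices is the mass of the routes with both ends in it.

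Begin with the trivial partition. If a part has weight $M>b$, restrict $\nu$ to the routes with both ends in that part and divide by $M$. This measure is $(\delta/M)$-sparse, so Lemma \ref{lem:halve} splits the part into pieces of weight at most $M/2$. The split separates the ends of routes of mass at most $3M(\delta/M)^{1/48}$. Continue until every part has weight at most $b$.

For each $j\ge0$, the parts which were split and had weight in $(2^jb,2^{j+1}b]$ are pairwise disjoint, so their weights sum to at most $1$. The total separated mass is thus at most
\[3\sum_{j\ge0}\Big(\frac{\delta}{2^jb}\Big)^{1/48}\le\epsilon/2\]
for large $C_1$. There are at most $1/s$ final parts of $\pi$-measure greater than $s$, and their total weight is at most $b/s=\epsilon/2$. The other parts are the cells.
\end{proof}

\section{The Size of the Density}

For a set of states $S$, put
\[\hit_t(S)=\PP(X[0,t]\cap S\ne\emptyset).\]
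Then $\hit_t(X[0,t])$ is the conditional probability, given a trajectory, that an independent trajectory meets it. The next two lemmas hold for every chain. They show that a transition of large density is made by a trajectory which is hard to meet.

We begin with a maximal inequality. Maximal inequalities were used to relate hitting and mixing in \cite{BHP}; ours also takes a supremum along the trajectory.

\begin{lemma}\label{lem:maximal}
Let $n\ge1$, let $a=t/n$, and put $F=\sup_{a\le r\le t}|P_rf|$. Then
\[\EE\sup_{0\le u\le a}F(X_u)^2\le25n^2\|f\|_2^2.\]
\end{lemma}

\begin{proof}
Let $N(g)$ be the $L^2(\PP)$ norm of $\sup_{u\le a}|g(X_u)|$. This is a norm, and it is monotone in $|g|$. Doob's inequality for the martingale $g(X_u)-\int_0^uQg(X_w)\,dw$ gives
\[N(g)\le2\|g\|_2+3a\|Qg\|_2.\]
By \eqref{eq:analytic}, $N(P_af)\le5\|f\|_2$, and $N(QP_rf)\le5\|f\|_2/r$ for $r\ge a$. Since $F\le|P_af|+\int_a^t|QP_rf|\,dr$, we get $N(F)\le5(1+\log n)\|f\|_2\le5n\|f\|_2$.
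\end{proof}

\begin{lemma}\label{lem:hard}
For every integer $n\ge2$ and all $t,k>0$,
\[\PP\big(p_t(X_0,X_t)>k\ \text{ and }\ \hit_t(X[0,t])>25n^6/k\big)\le2/n.\]
\end{lemma}

\begin{proof}
Put $a=t/n$ and $\delta=25n^4/k$. For each $x$ let
\[A_x=\{y:p_t(x,y)>k\},\qquad S_x=\Big\{z:\sup_{a\le r\le t}P_r(z,A_x)>1/n\Big\}.\]
We have $\pi(A_x)\le1/k$. Lemma \ref{lem:maximal} and Markov's inequality give $\hit_a(S_x)\le\delta$. By the strong Markov property at the first time the chain is outside $S_x$,
\[\PP_x\big(X_t\in A_x,\ X[0,t-a]\not\subseteq S_x\big)\le1/n.\]
Let $E_i$ be the event $\hit_a(X[(i-1)a,ia])>\delta$. We have shown that, outside an event of probability $1/n$, if $p_t(X_0,X_t)>k$ then none of $E_1,\ldots,E_{n-1}$ occurs.

The numbers $\PP(E_1^c\cap\cdots\cap E_{i-1}^c\cap E_i)$ sum to at most $1$, and by stationarity they are nonincreasing in $i$. So the $n$-th is at most $1/n$. If none of $E_1,\ldots,E_n$ occurs, then cutting both trajectories into $n$ pieces shows that $\hit_t(X[0,t])\le n^2\delta$.
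\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
For a family of $(\epsilon/k)$-cells, the set $U=\bigcup_iV_i\times V_i$ has measure at most $\epsilon/k$. Hence
\[\PP\big((X_0,X_t)\in U,\ p_t(X_0,X_t)\le k\big)\le\epsilon,\]
which gives the lower bound.

For the upper bound take $n=\lceil4/\epsilon\rceil$ and $\delta=25n^6/k$. Let $\nu$ be the law of the route $(X_0,X[0,t],X_t)$, restricted to the event $\hit_t(X[0,t])\le\delta$. By reversibility and the choice of this event, $\nu$ is $\delta$-sparse. By Lemma \ref{lem:hard}, its mass is at least $\PP(p_t(X_0,X_t)>k)-\epsilon/2$. By Lemma \ref{lem:cells}, its mass is at most $D(t,s)+\epsilon/2$, where $s=(2h/\epsilon)^{C_1}\delta$. For a suitable absolute $C$ we have $s\le K/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Put $s=K/k$, let $(V_i)$ attain $D(t,s)$, and set $g_i=P_t\one_{V_i}$. Since $D(t,s)=\sum_i\int_{V_i}g_i$, the set
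\[B=\bigcup_i\{x\in V_i:g_i(x)\ge2\epsilon\}\]
has measure at least $D(t,s)-2\epsilon$. By \eqref{eq:analytic}, $\mathcal E(g_i)\le\pi(V_i)/t$. Therefore
\[\sum_i\EE\big(g_i(X'_0)-g_i(X'_u)\big)^2\le2u\sum_i\mathcal E'(g_i)\le2u\Lambda\sum_i\mathcal E(g_i).\]
In fact $\mathcal E(g_i)=-\langle\one_{V_i},QP_{2t}\one_{V_i}\rangle\le\pi(V_i)/(2t)$, so the right side is at most $\epsilon^3$.

Consequently, with probability at least $D(t,s)-3\epsilon$, the pair $(X'_0,X'_u)$ belongs to
\[U=\bigcup_iV_i\times\{g_i\ge\epsilon\}.\]
Since $\int g_i\le s$, the set $U$ has measure at most $s/\epsilon$. The part of $U$ on which $p'_u\le\epsilon^2/s$ thus carries probability at most $\epsilon$. Finally, $D(t,s)\ge\PP(p_t(X_0,X_t)>k)-\epsilon$ by Theorem \ref{thm:density}.
\end{proof}

\section{Limits of Minor-Free Sequences}

Theorem \ref{thm:density} controls the size of the density but not its oscillation. For that we prove a regularity lemma for the resolvent. We sample a bounded number of trajectories. Outside a set of pairs of small measure, most transitions pass through one of them, and along each of them the resolvent oscillates only a bounded number of times.

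\begin{lemma}\label{lem:regularity}
For each $h$ and $0<\epsilon\le1$ there is an $N$ with the following property. Let $r=\int_0^\infty e^{-t}p_t\,dt$ be the resolvent density of a $K_h$-minor-free chain. There are a partition of $\Omega$ into at most $N$ classes and a function $w:\Omega^2\to[0,N]$, constant on products of classes, such that
\[(\pi\times\pi)\{|r-w|>\epsilon\}\le\epsilon.\]
\end{lemma}

\begin{proof}
Put $\eta=\epsilon^2/10$. Let $\zeta$ be an independent exponential time of mean $1$, and put $R=X[0,\zeta]$. The pair $(X_0,X_\zeta)$ has density $r$. Write $\hit(S)=\PP(R\cap S\ne\emptyset)$.

Choose $\delta$ so that $(h/\eta)^{C_1}\delta=\eta$. Apply Lemma \ref{lem:cells} to the law of $(X_0,R,X_\zeta)$ restricted to $\{\hit(R)\le\delta\}$. It gives $U\subseteq\Omega^2$, of measure at most $\eta$, with
\[\PP\big(\hit(R)\le\delta,\ (X_0,X_\zeta)\notin U\big)\le\eta.\]

Take $M=\lceil1/(\delta\eta)\rceil$ further independent stationary trajectories, each run for its own exponential time. List the states they visit, one trajectory after another, as $z_1,\ldots,z_\ell$, and let $S$ be the set of these states. A fixed set $R$ with $\hit(R)>\delta$ avoids $S$ with probability at most $(1-\delta)^M\le\eta$. So
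\begin{equation}\label{eq:net}
\PP\big(R\cap S=\emptyset,\ (X_0,X_\zeta)\notin U\big)\le2\eta.
\end{equation}

Call $y$ \emph{tame} if the sequence $r(z_1,y),\ldots,r(z_\ell,y)$ is bounded by $B$ and can be cut into at most $B$ consecutive blocks, on each of which it varies by at most $\eta$. We claim that for some $B=B(h,\eta)$, each fixed $y$ is tame with probability at least $1-\eta$.

Indeed, $(I-Q)r(\cdot,y)\ge0$, so $r(X_u,y)\one_{\{u<\zeta\}}$ is a nonnegative supermartingale with initial mean $1$. By the maximal inequality, the whole sequence is bounded by $2M/\eta$ with probability at least $1-\eta/2$. By the upcrossing inequality, each trajectory makes on average at most $j$ upcrossings of $[j\eta/2,(j+1)\eta/2]$, and hence at most $2j+1$ crossings. Cut the sequence greedily into maximal blocks. Each block except the last, together with the next term, crosses one of these intervals. Only $j\le4M/\eta^2$ matter when the sequence is bounded by $2M/\eta$, so Markov's inequality proves the claim.

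By the claim and \eqref{eq:net}, we can fix the sequence $z_1,\ldots,z_\ell$ so that
\begin{equation}\label{eq:fixed}
\PP\big(R\cap S=\emptyset,\ (X_0,X_\zeta)\notin U\big)+\pi\{y\text{ not tame}\}\le3\eta.
\end{equation}
Let $\tau$ be the hitting time of $S$. Put $\mu_x(z)=\PP_x(\tau<\zeta,X_\tau=z)$ and $\mu=\sum_x\pi(x)\mu_x$. The strong Markov property gives
\[r(x,y)=r^S(x,y)+\sum_{z\in S}\mu_x(z)\,r(z,y),\]
where $r^S$ is the density of $(X_0,X_\zeta)$ on the event $R\cap S=\emptyset$. By \eqref{eq:fixed}, $\iint_{U^c}r^S\le3\eta$.

Order $S$ by first appearance in the sequence, and put $\kappa=\eta/B^2$. Cut $S$ greedily into intervals $I_j$, each of which is a single point or has $\mu(I_j)\le\kappa$. Two consecutive intervals together have mass greater than $\kappa$, so there are at most $2/\kappa+1$ intervals. Choose $v_j\in I_j$ and define
\[w_0(x,y)=\sum_j\mu_x(I_j)\min(r(v_j,y),B).\]
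If $y$ is tame, assign each point of $S$ to the block in which it first appears. At most $B$ of the intervals meet more than one block, and none of these is a single point. Hence
\[\sum_x\pi(x)\Big|\sum_z\mu_x(z)r(z,y)-w_0(x,y)\Big|\le\eta+B^2\kappa=2\eta.\]

Round the factors $\mu_x(I_j)$ and $\min(r(v_j,y),B)$ down to a grid, depending only on $h$ and $\eta$, which is fine enough to change $w_0$ by at most $\eta$. Call the result $w$. Sorting states by the rounded values of all these factors gives a bounded number of classes.

Outside $U\cup(\Omega\times\{y\text{ not tame}\})$, a set of measure at most $4\eta$, the integral of $|r-w|$ is at most $6\eta$. So $|r-w|>\epsilon$ on a set of measure at most $4\eta+6\eta/\epsilon\le\epsilon$.
\end{proof}

Now fix a sequence of $K_h$-minor-free chains. We first make the resolvents converge, by the nested partition argument of Lov\'asz and Szegedy \cite{LS07}.

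For a positive integer $a$, the function $r_a^{(n)}=\int_0^\infty ae^{-at}p_t^{(n)}\,dt$ is the resolvent density of $Q_n/a$. For each $j$, take the common refinement of the partitions given by Lemma \ref{lem:regularity} for all $a\le j$ and all $\epsilon=1/i$ with $i\le j$. These partitions are nested, and their sizes are bounded independently of $n$. Order $\Omega_n$ so that all their classes are intervals, and let $\phi_n:[0,1]\to\Omega_n$ be the monotone measure-preserving map. Through $\phi_n$ we regard all kernels as functions on $[0,1]^2$.

The functions with values in $[0,N]$ which are constant on the products of some partition of $[0,1]$ into at most $N$ intervals form a compact subset of $L^1$. So for each $a$, the sequence $(r_a^{(n)})_n$ is totally bounded for the complete metric $\iint\min(|f-g|,1)$. Pass to a subsequence along which $r_a^{(n)}$ converges in measure for every $a$.

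The functions $D_n(\cdot,1/j)$ are convex and take values in $[0,1]$. After passing to a further subsequence they converge pointwise on $(0,\infty)$ for each $j$. Put
\[\Delta(t)=\lim_{j\to\infty}\lim_{n\to\infty}D_n(t,1/j).\]
This is the right side of \eqref{eq:mass}. It is nonincreasing and convex, hence continuous on $(0,\infty)$.

To recover fixed times from resolvents, we remove the trapped mass using a single set for all times.

\begin{lemma}\label{lem:remove}
There are sets $U_n\subseteq\Omega_n^2$, with measure tending to $0$, such that for every $t>0$ the functions $b_t^{(n)}=p_t^{(n)}\one_{U_n^c}$ are uniformly integrable in $n$ and $\iint b_t^{(n)}\to1-\Delta(t)$.
\end{lemma}

\begin{proof}
Enumerate the positive rationals as $t_1,t_2,\ldots$. For each $i\le j$, take a family of cells attaining $D_n(t_i,1/j^2)$. Let $U_{n,j}$ be the union of the sets $V\times V$ over all cells of these $j$ families. Its measure is at most $1/j$. Choose $j=j(n)\to\infty$ so slowly that $D_n(t_i,1/j^2)\ge\Delta(t_i)-1/j$ for all $i\le j$, and put $U_n=U_{n,j(n)}$.

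For a fixed family, the probability that both ends lie in one cell is nonincreasing in time. So $\liminf_n\iint_{U_n}p_t^{(n)}\ge\Delta(t_i)$ whenever $t_i>t$. By continuity of $\Delta$,
\[\liminf_n\iint_{U_n}p_t^{(n)}\ge\Delta(t).\]

On the other hand, Theorem \ref{thm:density} gives, for any sets $E_n$,
\[\iint_{E_n}p_t^{(n)}\le k|E_n|+D_n(t,K/k)+\epsilon,\]
where $|E_n|$ is the measure of $E_n$. If $|E_n|\to0$, letting $n\to\infty$, then $k\to\infty$, then $\epsilon\to0$ shows that $\limsup_n\iint_{E_n}p_t^{(n)}\le\Delta(t)$.

Applied to $U_n$, this gives $\iint_{U_n}p_t^{(n)}\to\Delta(t)$. Applied to $U_n\cup E_n$, it gives $\iint_{E_n}b_t^{(n)}\to0$ whenever $|E_n|\to0$, which is uniform integrability.
\end{proof}

\begin{lemma}\label{lem:continuity}
For every $t>0$, $\lim_{u\to t}\limsup_n\|b_u^{(n)}-b_t^{(n)}\|_1=0$.
\end{lemma}

\begin{proof}
We suppress $n$. Fix $0<\theta<t$, put $t'=t-\theta$, and for $|u-t|\le\theta/2$ define $c_u=b_{t'}*p_{u-t'}$. Then $c_u\le p_u$ and $\iint c_u=\iint b_{t'}$. Moreover
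\[c_u\le k+(b_{t'}-k)_+*p_{u-t'},\]
so the $c_u$ are uniformly integrable in $n$. Thus $\iint_{U_n}c_u\to0$, while $c_u\le b_u$ outside $U_n$. It follows that
\[\|b_u-c_u\|_1\to\Delta(t')-\Delta(u).\]
By \eqref{eq:analytic}, $\|P_{u-t'}-P_{t-t'}\|_{2\to2}\le2|u-t|/\theta$. Truncating $b_{t'}$ at level $k$ therefore gives
\[\|c_u-c_t\|_1\le2\|(b_{t'}-k)_+\|_1+2k|u-t|/\theta.\]
Let $n\to\infty$, then $u\to t$, then $k\to\infty$. We obtain
\[\limsup_{u\to t}\limsup_n\|b_u-b_t\|_1\le2\big(\Delta(t-\theta)-\Delta(t)\big),\]
which tends to $0$ with $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For each positive integer $a$, the functions
\[\int_0^\infty ae^{-at}b_t^{(n)}\,dt=r_a^{(n)}\one_{U_n^c}\]
converge in measure. Their integrals over any sets $E_n$ with $|E_n|\to0$ tend to $0$, by Lemma \ref{lem:remove} and dominated convergence in $t$. So they converge in $L^1$.

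The functions $e^{-at}$ span a dense subspace of $L^1(0,\infty)$, and $\|b_t^{(n)}\|_1\le1$. Hence $\int\psi(t)b_t^{(n)}\,dt$ converges in $L^1$ for every $\psi\in L^1(0,\infty)$. In particular, the averages $\theta^{-1}\int_t^{t+\theta}b_u^{(n)}\,du$ converge. By Lemma \ref{lem:continuity} and Fatou's lemma,
\[\lim_{\theta\downarrow0}\limsup_n\Big\|b_t^{(n)}-\frac1\theta\int_t^{t+\theta}b_u^{(n)}\,du\Big\|_1=0.\]
So $b_t^{(n)}$ is Cauchy in $L^1$ for every $t$. Let $q_t$ be its limit. Since $|U_n|\to0$, we have $p_t^{(n)}\to q_t$ in measure.

Symmetry passes to the limit. Substochasticity and the Chapman--Kolmogorov inequality follow from Fatou's lemma along an almost everywhere convergent subsequence. Lemma \ref{lem:continuity} gives continuity, and Lemma \ref{lem:remove} gives \eqref{eq:mass}.

If $\Delta(t)=0$, then $\|p_t^{(n)}-b_t^{(n)}\|_1\to0$, so the densities converge in $L^1$. Finally, \eqref{eq:spectral} gives $\Delta(t)\le\exp(-t\liminf_n\gamma_j^{(n)})$ for every $j$, which proves the last assertion.
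\end{proof}

\section{Diffusions in the Plane}

In the continuum, Lemma \ref{lem:hard} is replaced by two standard facts about the Hunt process of a regular Dirichlet form \cite[Lemma 2.1.4 and Theorems 4.1.1, 4.2.1, 4.2.3]{FOT}:
\begin{itemize}
\item If $A$ is Borel and $\pi(A)=0$, then for each $t>0$ the set $\{z:P_t(z,A)>0\}$ has capacity zero.
\item A countable union of sets of capacity zero is contained in a Borel set $Z$, with $\pi(Z)=0$, which the process started at any point outside $Z$ almost surely never enters.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
Let $\sigma(t)$ be the singular mass, and put $\Delta(t)=\lim_{s\downarrow0}D(t,s)$. As before, $\Delta$ is convex and so continuous on $(0,\infty)$. The absolutely continuous part of the law of $(X_0,X_t)$ gives uniformly small mass to sets of small measure. Hence $\Delta(t)\le\sigma(t)$.

For the other direction, fix a rational $u\in(0,t)$. Let $\Sigma$ be a Borel $(\pi\times\pi)$-null set carrying the singular part. For almost every $x$, the section $A=\{y:(x,y)\in\Sigma\}$ is null. Choose $Z$ as above containing $\{z:P_r(z,A)>0\}$ for every rational $r>0$. By the Markov property, $P_r(z,A)=0$ for all $z\notin Z$ and all real $r>0$.

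So, under $\PP_x$, the event $X_t\in A$ almost surely implies $X_u\in Z$. It then implies $X[0,u]\subseteq Z$: by the optional section theorem and the strong Markov property, a trajectory which has been outside $Z$ does not return. An independent stationary trajectory never visits $Z$. Therefore
\begin{equation}\label{eq:polar}
\sigma(t)\le\PP\big(\hit_u(X[0,u])=0\big).
\end{equation}

Fix $s>0$ and $0<\epsilon\le1/2$, and define $\delta$ by $(5/\epsilon)^{C_1}\delta=s$. Consider the planar graph whose vertices are the grid squares of side $2^{-j}$, two squares being adjacent if they share a side. Let $R_j$ be the set of closed squares meeting $X[0,u]$. This is a connected set of vertices, because the trajectory is connected and the squares containing any one point form a connected set. Taking as ends the half-open squares which contain $X_0$ and $X_u$ makes it a route.

Disjoint compact sets meet disjoint sets of squares once $j$ is large. So on the event in \eqref{eq:polar}, the conditional probability that an independent copy of $R_j$ meets $R_j$ tends to $0$. Restrict the law of the route to the event that this probability is at most $\delta$ and that $R_j$ lies in a fixed box. For $j$ and the box large enough, this is a $\delta$-sparse measure on a finite planar graph, with mass at least $\sigma(t)-\epsilon$.

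Apply Lemma \ref{lem:cells}, giving each vertex the $\pi$-measure of its half-open square. We get $\sigma(t)\le D(u,s)+2\epsilon$. Letting $\epsilon\downarrow0$, then $s\downarrow0$, then $u\uparrow t$ gives $\sigma(t)\le\Delta(t)$.

If the resolvent is compact, then \eqref{eq:spectral} holds with $\gamma_j\to\infty$, and so $\Delta=0$.
\end{proof}

\section{Necessity}

No larger classes of graphs have the property in Theorem \ref{thm:limit}. Its two conclusions, the existence of a limit and the formula for its mass, fail separately.

\begin{theorem}
Let $\mathcal G$ be a class of finite graphs in which every complete graph occurs as a minor. Among chains whose transition graphs are subgraphs of members of $\mathcal G$, there are:
\begin{enumerate}
\item a sequence with no convergent subsequence,
\item a sequence with $\gamma_1^{(n)}\to\infty$ but $p_1^{(n)}\to0$ in measure.
\end{enumerate}
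\end{theorem}

\begin{proof}
We first show that any chain $Y$ on $\{1,\ldots,n\}$ can be imitated. Take the connected sets $B_1,\ldots,B_n$ of a $K_n$ minor, and spread the stationary mass of $i$ evenly over $B_i$. Give one edge between $B_i$ and $B_j$ the conductance $\pi_Y(i)Q_Y(i,j)$, and give the edges inside each $B_i$ conductance $M$.

The Dirichlet form is $\mathcal E_0+M\mathcal E_1$. Here $\mathcal E_1$ vanishes exactly on the functions which are constant on each $B_i$, and on those functions $\mathcal E_0$ is the form of $Y$. As $M\to\infty$, the first $n$ eigenvalues converge to those of $Y$, their eigenfunctions accumulate at eigenfunctions of $Y$, and the remaining eigenvalues tend to infinity. So $p_1(x,y)\to p_1^Y(i,j)$ for $x\in B_i$ and $y\in B_j$. It therefore suffices to give examples on unrestricted graphs.

For (1), take a typical random graph on $n$ vertices with edge probability $1/2$, and cross each edge at rate $2/n$. All degrees are $(1/2+o(1))n$ and all codegrees are $(1/4+o(1))n$. Conditioning on the number of jumps gives, for $x\ne y$,
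\[p_1(x,y)=1-e^{-1}\pm e^{-1}+o(1),\]
with the sign recording whether $x$ and $y$ are adjacent. If a subsequence converged, the signs would converge in measure to a symmetric kernel with values $\pm1$. The average product of the signs around a four-cycle tends to $0$. The fourth powers of the eigenvalues of the limit would then sum to $0$, so the limit would vanish, which is impossible.

For (2), take simple random walk on a family of cubic expanders with $n$ vertices, jumping at rate $\sqrt{\log n}$. The spectral gap tends to infinity. With probability tending to $1$, the walk at time $1$ is within distance $2\sqrt{\log n}$ of its start, and such a ball has $n^{o(1)}$ vertices. Hence $p_1^{(n)}\to0$ in measure.
\end{proof}

\end{document}
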